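\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restated}{Theorem \ref{thm_lower}}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{The Kirby-Thompson invariant of highly twisted spun knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kirby-Thompson invariant of a knotted surface in $S^4$ is the least total length of three paths in the pants complex of a minimal bridge trisection. We show that the invariant of a spun 2-bridge knot grows linearly with the number of twist regions of the knot. It is therefore unbounded among 2-knots of bridge number four. If there are $m$ twist regions, each with at least a universal number of crossings, then the invariant is exactly $6m+9$. For the spin of any hyperbolic knot, we give a lower bound in terms of volume.
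\end{abstract}

\section{Introduction}

Meier and Zupan \cite{MZ} showed that a smooth closed surface $F\subset S^4$ can be cut into three trivial disc systems which meet along a punctured sphere $\Sigma$. Such a \emph{bridge trisection} records the surface by three trivial tangles with boundary $\Sigma$, and so it can be studied through curves on $\Sigma$. Following the construction of Kirby and Thompson for 4-manifolds \cite{KT}, Blair, Campisi, Taylor and Tomova \cite{BCTT} used the pants complex of $\Sigma$ to define an integer invariant $\Lcal(F)$.

For the spin $S(K)$ of a 2-bridge knot with Conway number $p/q$, Aranda, Pongtanapaisan, Taylor and Zhang \cite{APTZ} proved
\[15\le \Lcal(S(K))\le \min\{6d(p/q,0)+6,\ 6d(p/q,\infty)+9\},\]
where $d$ is distance in the Farey graph. They singled out two problems: to compute $\Lcal$ for specific surfaces, and to show that it is unbounded when the bridge number is fixed. Further lower bounds appear in \cite{APZ,ABG}, and Taniguchi \cite{Tan} has estimated $\Lcal$ for several surfaces in Yoshikawa's table. For closed 4-manifolds, the Kirby-Thompson invariant is known to be unbounded \cite{ANO}. However, the lower bounds for surfaces depend only on the numerical parameters of the trisection, and to our knowledge none exceeds 15 for a spun 2-bridge knot.

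We solve the second problem, and we solve the first for the spins of all highly twisted 2-bridge knots. Write $[a_1,\dots,a_m]=a_1+1/(a_2+\cdots+1/a_m)$. Up to mirror image, which does not affect $\Lcal$, a nontrivial 2-bridge knot has Conway number $[a_1,\dots,a_m]$ with all $a_k\ge1$ and $a_1,a_m\ge2$. Its alternating diagram then has $m$ twist regions.

\begin{theorem}\label{thm_main}
There is a universal integer $N$ with the following property. Let $K$ be a 2-bridge knot with Conway number $p/q=[a_1,\dots,a_m]$ as above, and let $s$ be the number of indices $k$ with $a_k\ge N$. Then
\[\max\{6s+9,\ 0.32m-19\}\le \Lcal(S(K))\le 6d(p/q,\infty)+9\le 6m+9.\]
In particular, if $a_k\geq N$ for every $k$, then $\Lcal(S(K))=6m+9$.
\end{theorem}

\begin{proof}
The lower bounds are Corollaries \ref{cor_twist} and \ref{cor_linear}. The first upper bound is from \cite{APTZ}; see Theorem \ref{thm_known}. The convergents of $p/q$ form a path of length $m$ from $\infty$ to $p/q$, which gives the second.
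\end{proof}

The exact formula also holds for continued fractions with large terms of either sign (Corollary \ref{cor_signed}). The linear lower bound comes from an estimate that applies to every bridge number.

\begin{theorem}\label{thm_volume_intro}
If $K$ is a hyperbolic knot in $b$-bridge position, then
\[\Lcal(S(K))\ge \frac{\Vol(S^3\setminus K)}{2\pi}-18(b-1).\]
\end{theorem}

\begin{proof}
A minimal bridge trisection of $S(K)$ has bridge number at most $3b-2$ by \cite{MZ}. Apply Theorem \ref{thm_volume}.
\end{proof}

The minimal bridge trisections of $S(K)$ have not been classified, so we work with the knot group, which they all share. A path in the pants complex gives a complex that maps to the knot complement. We show that, on average, each short geodesic in the complement costs the path two moves. Call a closed geodesic in a knot complement \defn{even} if it has even linking number with the knot. Section \ref{section_geometry} is devoted to the following result.

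\begin{restated}
There is a universal $\eps>0$ with the following property. Let $F$ be a 2-knot whose group is isomorphic, meridians to meridians, to the group of a hyperbolic knot complement $M$. If $M$ contains $s$ distinct primitive even closed geodesics of length less than $\eps$, then every $(4,2)$-bridge trisection $\Tcal$ of $F$ satisfies
\[\Lcal(\Tcal)\ge 6s+9.\]
\end{restated}

Several ingredients come from 3-manifold topology. The decomposition of a pants path into octahedra is Agol's \cite{Agol}. Our volume estimate follows the method of Cooper \cite{Cooper} and of Delzant and Potyagailo \cite{DP}. The principle that a complex must be complicated in order to carry a deep Margulis tube appears in work of White \cite{White} and of Agol and Liu \cite{AL}. What we add is an exact count, with a threshold that does not depend on the number of tubes.

We do not estimate $N$, and we have not been able to remove the hypothesis on the twist regions. Thus the following remains open, even for the figure-eight knot, where it would give the value 21.

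\begin{question}
Is $\Lcal(S(K))=6d(p/q,\infty)+9$ for every 2-bridge knot, with $p/q$ normalized as above?
\end{question}

\section{Preliminaries}

This section fixes notation and collects the facts that we need from \cite{MZ,BCTT,APTZ}.

\subsection{The pants complex}

Let $\Sigma$ be a sphere with $2b\ge4$ punctures, which we usually treat as boundary circles. A simple closed curve is \defn{even} or \defn{odd} according to the parity of the number of punctures on either side. A puncture counts as odd. A pants decomposition has $2b-3$ curves and $2b-2$ pairs of pants. The \defn{pants complex} is the graph whose vertices are the pants decompositions and whose edges are \defn{moves}. A move replaces an \defn{old curve} $c$ by a \defn{new curve} $c'$ that meets it twice. Distance in this graph is denoted by $d$. For $b=2$ it is the Farey graph.

Let $(B,T)$ be a trivial tangle with boundary $\Sigma$. A properly embedded disc with essential boundary is a \defn{compressing disc} if it misses $T$ and a \defn{cut-disc} if it meets $T$ once. The \defn{disc set} of $T$ consists of the pants decompositions in which every curve bounds a disc of one of these kinds.

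\begin{lemma}\label{lem_kernel}
If $P$ is in the disc set of $T$, then the even curves of $P$ normally generate the kernel of $\pi_1(\Sigma)\to\pi_1(B\setminus T)$, and the odd curves map to meridians.
\end{lemma}

\begin{proof}
The even curves bound compressing discs and the odd curves bound cut-discs. A pair of pants has zero or two odd boundary components. Hence compressing $\Sigma$ along all even curves of $P$ produces spheres with zero or two punctures. The compressing discs therefore cut $B$ into balls containing at most one arc each, and these arcs are unknotted because $T$ is trivial.
\end{proof}

\subsection{Bridge trisections and the Kirby-Thompson invariant}

A $b$-bridge trisection $\Tcal$ of a 2-knot $F$ is determined by three trivial $b$-strand tangles $T_{12},T_{13},T_{23}$ with common boundary $\Sigma$. Each $L_i=T_{ij}\cup\overline{T}_{ik}$ is an unlink. If it has $c_i$ components, then $c_1+c_2+c_3=b+2$. When $b=4$ and every $c_i=2$, we call $\Tcal$ a \defn{$(4,2)$-bridge trisection}. By van Kampen's theorem, the map
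\[\rho\colon\pi_1(\Sigma)\to G=\pi_1(S^4\setminus F)\]
is onto, and its kernel is normally generated by the kernels of the maps to the three tangle groups. In particular, $\rho$ factors through the group of each $L_i$.

An \defn{efficient defining pair} $(p^i_{ij},p^i_{ik})$ is a pair of vertices that realizes the distance between the disc sets of $T_{ij}$ and $T_{ik}$. This distance is $b-c_i$ \cite[Lemma 5.6]{BCTT}.

\begin{definition}[\cite{BCTT}]
The invariant $\Lcal(\Tcal)$ is the minimum of
\[d(p^1_{12},p^2_{12})+d(p^2_{23},p^3_{23})+d(p^1_{13},p^3_{13})\]
over all efficient defining pairs. The invariant $\Lcal(F)$ is the minimum of $\Lcal(\Tcal)$ over the bridge trisections of $F$ with least bridge number.
\end{definition}

\begin{lemma}[{\cite[Lemma 3.1]{APTZ}}]\label{lem_efficient}
In a $(4,2)$-bridge trisection, an efficient defining pair for $L_i$ has the form $\{\gamma_1,\gamma_2,\gamma_3,f_1,f_2\}$, $\{\gamma_1,\gamma_2,\gamma_3,f_1',f_2'\}$. The curve $\gamma_1$ bounds compressing discs in both tangles, $\gamma_2$ and $\gamma_3$ bound cut-discs in both, and the other curves are even. Every geodesic between the two vertices moves $f_1$ to $f_1'$ and $f_2$ to $f_2'$.
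\end{lemma}

We call $\gamma_1$ the \defn{reducing curve} of the pair. Its two discs form a sphere that splits $L_i$ into two unknots. Thus, if $\Sigma_+$ and $\Sigma_-$ are the sides of $\gamma_1$ and the basepoint is on $\gamma_1$, then
\begin{equation}\label{eq_sides}
\rho(\pi_1\Sigma_\pm)=\langle g_\pm\rangle\quad\text{for meridians $g_+,g_-$ that generate $G$.}
\end{equation}
A loop in $\Sigma_\pm$ around one puncture maps to $g_\pm$ or its inverse.

The next lemma is contained in \cite[Section 3]{APTZ}. We include a short proof.

\begin{lemma}\label{lem_share}
For a $(4,2)$-bridge trisection of a 2-knot with noncyclic group, $p^1_{12}$ and $p^2_{12}$ have at most two curves in common.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2,\gamma_3\in p^1_{12}$ and $\psi_1,\psi_2,\psi_3\in p^2_{12}$ be as in Lemma \ref{lem_efficient}. We show that no $\psi_j$ lies in $p^1_{12}$. The 2-knot is knotted, so the trisection is minimal \cite[Theorem 1.8]{MZ}. By \cite[Lemma 2.9]{APTZ}, no curve bounds a compressing disc or cut-disc in all three tangles. Hence no $\psi_j$ equals a $\gamma_i$. By parity, this disposes of $\psi_2$ and $\psi_3$.

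Suppose $\psi_1\in p^1_{12}$, say $\psi_1\subset\Sigma_+$. The side of $\psi_1$ containing $\gamma_1$ includes $\Sigma_-$ and a puncture of $\Sigma_+$. Its image under $\rho$ contains $g_+$ and $g_-$, and so is $G$. This image is cyclic by \eqref{eq_sides} applied to $L_2$, a contradiction.
\end{proof}

\subsection{Spun knots}

Remove a small ball centered on a knot $K$ to obtain a pair $(B^3,K^\circ)$. Artin's \defn{spin} $S(K)$ is defined by $(S^4,S(K))=\partial\big((B^3,K^\circ)\times D^2\big)$. Its group is that of $K$, with the same meridians. A 2-bridge knot has Conway number $p/q$ if the compressing discs of its two tangles have slopes $0$ and $p/q$.

\begin{theorem}[{\cite[Theorem 2.5, Corollaries 3.16 and 4.5]{APTZ}}]\label{thm_known}
Let $K$ be a nontrivial 2-bridge knot with Conway number $p/q$. Every minimal bridge trisection of $S(K)$ is a $(4,2)$-bridge trisection, and $15\le\Lcal(S(K))\le 6d(p/q,\infty)+9$.
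\end{theorem}

\section{Topology of paths in the pants complex}\label{section_topology}

In this section and the next, $F$ is a 2-knot whose group $G$ is identified, meridians to meridians, with the group of a hyperbolic knot complement $M=\HH^3/G$. Fix a $b$-bridge trisection $\Tcal$ and efficient defining pairs, and put $n=d(p^1_{12},p^2_{12})$. Concatenating geodesics
\[p^1_{13}\longrightarrow p^1_{12}\longrightarrow p^2_{12}\longrightarrow p^2_{23}\]
gives a path $P_0,\dots,P_l$ of length $l=n+2b-c_1-c_2$.

A \defn{track} is a curve together with a maximal interval of times $t$, its \defn{lifetime}, during which it belongs to $P_t$. A curve that leaves the path and later returns gives two tracks. There are $2b-3+l$ tracks. A track is \defn{trivial} if its curve is in the kernel of $\rho$.

\subsection{The complex of a path}

In $\Sigma\times[0,2l+1]$, let $P_t$ occupy the slab $\Sigma\times[2t,2t+1]$, and let the moves take place between the slabs. A track with lifetime $[t_1,t_2]$ determines a solid torus, the product of an annulus around its curve with $[2t_1,2t_2+1]$. A collar of each puncture determines a solid torus in the same way. For each even curve of $p^1_{13}$, $p^1_{12}$, $p^2_{12}$ and $p^2_{23}$, attach a disc along that curve in the corresponding slab. Call the resulting space $Y$. By Lemma \ref{lem_kernel}, $\rho$ identifies $\pi_1(Y)$ with $G$. We call the solid tori, with their attached discs, \defn{nodes}.

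We divide the rest of $Y$ into cells, as in \cite{Agol}. Three \defn{seams} cut each pair of pants into two \defn{hexagons}. While a pair of pants persists, its hexagons sweep out prisms.

Consider a move $c\mapsto c'$ in a 4-holed sphere $W$. Number the boundary components $x_1,\dots,x_4$ so that the old pants are $(c,x_1,x_2)$ and $(c,x_3,x_4)$, and the new pants are $(c',x_2,x_3)$ and $(c',x_4,x_1)$. There are four arcs, joining $x_i$ to $x_{i+1}$, that cut $W$ into two discs, each meeting $c$ in one arc and $c'$ in one arc. They cut $W\times I$ into two balls. Each ball is an \defn{octahedron} whose vertices $c,c',x_1,\dots,x_4$ have been truncated by the nodes. Its twelve edges are the seams of the old and new pants. Of its eight hexagonal faces, two lie in the old pants, two lie in the new pants, and four are shared with the other octahedron. Seams are unique up to isotopies that slide along the boundary, so these decompositions can be made to agree from one move to the next.

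A \defn{vertex} of the universal cover $\widetilde Y$ is a component of the preimage of a node. Each lifted cell meets at most six vertices. The stabilizer of a vertex $v$ is cyclic, generated by a conjugate $g_v$ of the image of its curve. For the three vertices of a hexagon, suitable generators have product $1$ in some order.

Suppose that nonempty convex sets $A_v\subset\HH^3$ are assigned equivariantly to the vertices. We call them \defn{labels}. Since $G$ acts freely on $\widetilde Y$ and convex sets are contractible, induction over cells gives an equivariant map $\widetilde Y\to\HH^3$ that takes each vertex into its label, and each cell into the convex hull of the labels of its vertices. We say that such a map is \defn{carried} by the labels.

For a track $c$, let $Y_c$ be the union of the other nodes and of the cells that do not meet the node of $c$. We also write $c$ for the core circle of this node. If $c$ is nontrivial and is not present at time $0$ or $l$, then $Y\setminus c$ deformation retracts to $Y_c$. Indeed, first retract away the interior of the node, and then collapse each adjacent cell through its face on the node, in order of decreasing dimension.

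\subsection{Intersections with closed curves}

Let $H<G$ be a maximal cyclic subgroup consisting of loxodromic elements and the identity. We use the coefficient module $\Acal=\ZZ[G/H]$.

\begin{lemma}\label{lem_duality}
Let $Q$ be a compact oriented 3-manifold with a homomorphism $\pi_1(Q)\to G$ under which no boundary loop becomes loxodromic. Let $c$ be a knot in the interior of $Q$ that maps to a conjugate of a nontrivial element of $H$. Then $H^2(Q,Q\setminus c;\Acal)\cong\ZZ$, and this group injects into $H^2(Q;\Acal)$.
\end{lemma}

\begin{proof}
Let $\widehat Q$ be the possibly disconnected cover associated to $G/H$, and let $\widehat c$ be the preimage of $c$. By Poincar\'e duality, the map in question is $H_1(\widehat c\,)\to H_1(\widehat Q,\partial\widehat Q)$. Since $H$ is malnormal, exactly one component of $\widehat c$ is a circle. The component of $\widehat Q$ containing it has a homomorphism from its first homology to $H\cong\ZZ$. This homomorphism is nonzero on the circle and zero on every boundary loop. Hence the circle has infinite order in $H_1(\widehat Q,\partial\widehat Q)$.
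\end{proof}

\begin{proposition}\label{prop_hit}
Let $\Gamma\subset M$ be a knot that represents a loxodromic element.
\begin{enumerate}
\item If a map from a connected complex to $M$ induces an isomorphism of fundamental groups, then its image meets $\Gamma$.
\item Let $c$ be a track whose lifetime lies strictly between the times of $p^1_{12}$ and $p^2_{12}$, and suppose that $\rho(c)$ is conjugate to a nontrivial power of $\Gamma$. If $f\colon Y\to M$ induces $\rho$, then $f(Y_c)$ meets $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the maximal cyclic subgroup containing $\Gamma$. Lemma \ref{lem_duality}, applied to the knot exterior, gives a nonzero class $\omega\in H^2(M;\Acal)$ that vanishes on $M\setminus\Gamma$. As $M$ is aspherical, a map that induces an isomorphism on $\pi_1$ is injective on $H^2(M;\Acal)$. This proves Part 1, and shows in Part 2 that $f^*\omega\ne0$.

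Suppose that $f(Y_c)$ misses $\Gamma$. Then $f^*\omega$ vanishes on $Y\setminus c$, so it is the image of a class $\omega'\in H^2(Y,Y\setminus c;\Acal)$. Let $Y'\subset Y$ be the part of the product from the slab of $p^1_{12}$ to the slab of $p^2_{12}$, together with the discs attached for these two vertices. Both vertices lie in the disc set of $T_{12}$, so $\pi_1(Y')$ is the group of $T_{12}$, which is free. Thus $f|_{Y'}$ factors up to homotopy through a graph, and $f^*\omega$ vanishes on $Y'$.

Push the discs to the two ends of the product and thicken them to 2-handles. This replaces $Y'$ by a homotopy equivalent 3-manifold $Q$, without changing a neighborhood of $c$. The boundary of $Q$ consists of spheres and tori, and each torus contains a meridian. So no boundary loop is loxodromic. By excision and Lemma \ref{lem_duality}, $\omega'=0$. This contradicts $f^*\omega\neq0$.
\end{proof}

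Part 2 is the reason that a short geodesic will cost two moves rather than one.

\subsection{A lower bound from volume}

\begin{theorem}\label{thm_volume}
We have $\Lcal(\Tcal)\ge \Vol(M)/2\pi-6(b-1)$.
\end{theorem}

\begin{proof}
Collapse the prisms of $Y$. There remain $4b-4+8l$ hexagons and $2l$ octahedra. Delete the interior of each octahedron, and the interior of one of its faces in the new pants. That face belongs neither to an earlier octahedron nor to the other octahedron of the same move. By induction along the path, its boundary is null-homotopic in what remains. We obtain a complex $X$ with $\pi_1(X)=G$, made of the nodes, the seams and $J=4b-4+6l$ hexagons.

Equivariantly choose a point $\xi_v$ for each vertex $v$. If $g_v\neq1$, take a fixed point of $g_v$ at infinity. Otherwise take any point of $\HH^3$. Each hexagon determines a possibly degenerate geodesic triangle with vertices $\xi_v$. Let $Z\subset M$ be the union of the images of these triangles and of the closed geodesics that represent loxodromic tracks. The set $Z$ is closed, because a spike of a triangle either exits the cusp or spirals to one of these geodesics. The triangles have total area at most $\pi J$.

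We claim that for every $\eta>0$ there is a map $X\to M$ inducing $\rho$ whose image lies in the union of the $\eta$-neighborhood of $Z$ and an arbitrarily small cusp neighborhood. Map each vertex $v$ equivariantly into the axis of $g_v$, a horoball at $\xi_v$, or the point $\xi_v$, as appropriate. In the first two cases, slide the image a long way toward $\xi_v$. Map the seams to geodesic segments, and fill each hexagon inside the convex hull of its boundary. If the three points $\xi_v$ of a hexagon coincide, its image lies in an axis, a small horoball or a point. Otherwise, after a long enough slide, its three sides on the vertices lie in the $\eta$-neighborhood of its triangle. That neighborhood is convex, so it contains the whole hexagon. This proves the claim.

By Proposition \ref{prop_hit}(1), $M\setminus Z$ contains no loxodromic loop. Remove from $M\setminus Z$ a small cusp neighborhood and thin neighborhoods of the closed geodesics in $Z$. Each remaining component $U$ has piecewise smooth boundary. The image of $\pi_1(U)$ is trivial or parabolic, so the gradient of a Busemann function descends to $U$. This is a unit vector field with divergence $2$, and hence $2\Vol(U)\le\operatorname{Area}(\partial U)$. Sum over $U$, noting that each triangle has two sides, and shrink the removed neighborhoods. We obtain
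\[\Vol(M)\le\pi J=\pi\big(4b-4+6(n+2b-c_1-c_2)\big).\]
Now add the three inequalities given by permuting the tangles, for efficient defining pairs that realize $\Lcal(\Tcal)$. Since $c_1+c_2+c_3=b+2$, the result is $3\Vol(M)\le\pi\big(6\Lcal(\Tcal)+36(b-1)\big)$.
\end{proof}

\section{Geometry of $(4,2)$-bridge trisections}\label{section_geometry}

We keep the notation of Section \ref{section_topology} and assume that $\Tcal$ is a $(4,2)$-bridge trisection. Thus $l=n+4$, $P_2=p^1_{12}$ and $P_{n+2}=p^2_{12}$. Lemma \ref{lem_geometry} estimates how far convex sets penetrate Margulis tubes. Proposition \ref{prop_deficient} shows that a short geodesic which is not represented by two tracks forces many moves of a special kind. Lemma \ref{lem_count} bounds the number of such moves.

\subsection{Depth in Margulis tubes}

Fix a Margulis constant $\mu$ for $\HH^3$. For $1\ne g\in G$, let $A_g$ be the closure of the set of points moved less than $\mu$ by some nontrivial element commuting with $g$, together with the axis of $g$ if it has one. This convex set is a horoball, a tube or a line. Distinct horoballs and tubes have disjoint interiors. Every nontrivial power of $g$ moves every point of the frontier of $A_g$ at least $\mu$.

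Let $R>0$ be a number to be chosen later. There is $\eps=\eps(R)>0$ such that the Margulis tube of a closed geodesic shorter than $\eps$ contains its $(R+1)$-neighborhood \cite{Meyerhoff}. Let $\Gamma_1,\dots,\Gamma_s$ be distinct primitive even closed geodesics shorter than $\eps$, with full preimages $\widetilde\Gamma_k\subset\HH^3$. The \defn{$k$-depth} of a set $X\subset\HH^3$ is
\[D_k(X)=\max\{0,\ R-\operatorname{dist}(X,\widetilde\Gamma_k)\}.\]
It is $G$-invariant, and it is 1-Lipschitz as a function of a point. Points that have positive depth for different indices are at least $2$ apart. If $A_g$ is a horoball, or a tube that does not cover the tube of $\Gamma_k$, then $D_k(A_g)=0$.

The letter $C$ denotes positive universal constants, which may change from line to line. They do not depend on $R$, $s$, $M$ or the path. For quantities indexed by $k$, we write
\[U_k\preceq V_k\qquad\text{if}\qquad\sum_k\max\{0,\ U_k-V_k\}\le C,\]
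where the sum runs over the indices under consideration. It is the \emph{total} error that is bounded, and this is what makes our threshold independent of $s$. We will only chain or take maxima of a bounded number of these relations.

\begin{lemma}\label{lem_geometry}
There is a universal constant $\kappa$ for which the following hold.
\begin{enumerate}
\item If the ends of a geodesic segment $\sigma$ are joined by a path $\lambda$ of at most ten geodesic segments, then $D_k(\sigma)\preceq D_k(\lambda)$.
\item If $g\ne1$ and $z\in\HH^3$, then $D_k(A_g)\preceq D_k([z,gz])$. Here we omit the index $k$, if there is one, for which $g$ is conjugate to a power of $\Gamma_k$.
\item Suppose that the shortest segment $\sigma$ from $A_g$ to $A_h$ is longer than $\kappa$. Then $\langle g,h\rangle$ is free of rank two, $gh$ is loxodromic, its axis passes within $\kappa$ of both ends of $\sigma$, and $D_k(\sigma)\preceq D_k(A_{gh})$.
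\item If $X$ is a connected union of $j$ closed convex sets, then its convex hull lies within a distance of $X$ that depends only on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make an observation. Let $\sigma$ be a geodesic segment with at most two marked points. Suppose that each $z\in\sigma$ is within $Ce^{-r(z)}$ of a set $X$, where $r(z)$ is the distance to the nearest marked point. Then $D_k(\sigma)\preceq D_k(X)$. To see this, choose a deepest point $z_k\in\sigma$ for each $k$ with $D_k(\sigma)>0$. We have $D_k(\sigma)-D_k(X)\le Ce^{-r(z_k)}$. The points $z_k$ are $2$-separated, so these errors have bounded sum.

The observation applies when $\sigma$ is a side of a geodesic triangle, $X$ is the union of the other two sides, and the marked point is where the inscribed circle touches $\sigma$. Part 1 follows by induction. By exponential convergence of geodesics, the observation also applies when $X$ is a geodesic that passes within $C$ of both ends of $\sigma$.

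We also use the following standard fact. If a path of three geodesic segments has both angles at least $\pi/2$ and middle segment of length at least $\mu$, then the geodesic joining its ends passes within $C$ of both corners.

In Part 2, the left side is zero unless $A_g$ is a line. In that case let $z'$ be the projection of $z$ to $A_g$. The fact above applies to the path $z,z',gz',gz$. Hence $D_k(A_g)=D_k([z',gz'])\preceq D_k([z,gz])$.

Part 3 is the usual ping-pong argument. A cyclically reduced word involving both $g$ and $h$ preserves a bi-infinite path in which translates of $\sigma$ alternate with segments in translates of $A_g$ and $A_h$. The latter segments have length at least $\mu$, and all angles are at least $\pi/2$ by convexity. If $\kappa$ is large, the fact above and the local-to-global principle show that the path is a quasi-geodesic with universal constants. So the word is loxodromic, and its axis passes within $C$ of every corner. For the word $gh$, the path contains $\sigma$. Enlarge $\kappa$ if necessary and apply the observation.

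For Part 4, each point of the hull lies in a geodesic tetrahedron with vertices in $X$, and so lies within $C$ of one of its edges. The ends of that edge are joined in $X$ by at most $j$ geodesic segments. Now use thinness of triangles.
\end{proof}

\subsection{Wrapping curves}

A track \defn{wraps} $\Gamma_k$ if its image under $\rho$ is conjugate to a nontrivial power of $\Gamma_k$. The index $k$ is \defn{deficient} if at most one track wraps $\Gamma_k$. By Lemmas \ref{lem_kernel} and \ref{lem_efficient}, the curves of $P_0,P_1,P_2$ and $P_{n+2},P_{n+3},P_{n+4}$ are trivial or meridional. Thus a wrapping track satisfies the hypothesis of Proposition \ref{prop_hit}(2).

If one boundary curve of a pair of pants is trivial, then the other two have conjugate images up to inversion. They are distinct because $\Sigma$ is planar. Therefore:
\begin{equation}\label{eq_star}
\parbox{0.8\textwidth}{if $k$ is deficient, no pair of pants has both a trivial boundary curve and a boundary curve that wraps $\Gamma_k$.}
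\end{equation}

A move is \defn{ordinary} if its old and new curves are both wrapping tracks and none of $x_1,\dots,x_4$ is trivial. Let $\nu$ be the number of moves that are not ordinary, and let $\beta$ be the number of deficient indices.

\begin{proposition}\label{prop_deficient}
There is a universal constant $C_0$ such that $\beta(R-C_0)\le C_0\nu$.
\end{proposition}

\begin{proof}
Throughout the proof, $k$ ranges over the deficient indices.

\medskip
\textbf{Step 1: Labels.} Give each nontrivial vertex $v$ the label $A_v=A_{g_v}$. Trivial vertices have trivial stabilizers, so we may label one vertex over each trivial track freely and extend equivariantly. We do so in order of time.

At time $0$, use the reducing curve $\gamma_1\in P_0$ and \eqref{eq_sides}. Consider the components of the preimages of $\Sigma_\pm$ that are stabilized by $\langle g_\pm\rangle$. Label the vertices in them by the horoballs $A_{g_\pm}$, assigning the lifts of $\gamma_1$ to the $+$ side. This agrees with the labels already given to nontrivial vertices. When a later move creates a trivial curve $c'$, fix one of its lifted octahedra and put $A_{c'}=A_{x_2}$.

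For each lifted seam, equivariantly choose a shortest geodesic segment between the labels of its ends. If the labels meet, choose a point of their intersection. We call this the \defn{segment} of the seam. Let $E_k(t)$ be the greatest $k$-depth among
\begin{itemize}
\item the labels of those curves of $P_t$ that do not wrap $\Gamma_k$, and
\item the segments of those pants of $P_t$ that have a trivial boundary curve.
\end{itemize}
The labels of punctures have depth zero. The group $G=\langle g_+,g_-\rangle$ is not free, so $A_{g_+}$ and $A_{g_-}$ are at most $\kappa$ apart by Lemma \ref{lem_geometry}(3). Hence $E_k(0)\le\kappa$.

\medskip
\textbf{Step 2: Every segment $\sigma$ of $P_t$ satisfies $D_k(\sigma)\preceq E_k(t)$.} If the pair of pants has a trivial boundary curve, this holds by definition. Otherwise, let $\sigma$ join $A_{v_1}$ to $A_{v_2}$, and let $v_3$ be the third vertex of an adjacent hexagon. For each $k$, at most one of these three vertices wraps $\Gamma_k$.

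If $\sigma$ has length at most $\kappa$, then $D_k(\sigma)>0$ for boundedly many $k$. For each of them, one end of $\sigma$ lies in a label counted by $E_k(t)$, so $D_k(\sigma)\le E_k(t)+\kappa$.

If $\sigma$ is longer than $\kappa$, then Lemma \ref{lem_geometry}(3) gives $D_k(\sigma)\preceq D_k(A_{v_3})$. This suffices except for the single possible index $k$ such that $v_3$ wraps $\Gamma_k$. For that index, $A_{v_1}$ comes within $\kappa$ of $\widetilde\Gamma_k$. Therefore
\[D_k(\sigma)\le R\le D_k(A_{v_1})+\kappa\le E_k(t)+\kappa.\]

\medskip
\textbf{Step 3: The effect of a move.} Consider the move $c\mapsto c'$ from $P_t$ to $P_{t+1}$. If it is ordinary, then $E_k(t+1)\le E_k(t)$ for all $k$. Indeed, the new curve either wraps $\Gamma_k$ or has a label of $k$-depth zero, and no pair of pants with a trivial boundary curve is changed.

For an arbitrary move, we claim that
\begin{equation}\label{eq_move}
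E_k(t+1)\preceq E_k(t)\qquad\text{over the indices $k$ for which $c$ does not wrap $\Gamma_k$.}
\end{equation}
Fix a lifted octahedron of the move, using the one from Step 1 if $c'$ is trivial. Suppose that $x_i$ and $x_j$ do not wrap $\Gamma_k$. Then any point of $A_{x_i}$ can be joined to any point of $A_{x_j}$ by five geodesic segments. These lie successively in $A_{x_i}$, the segment of an old seam, $A_c$, the segment of another old seam, and $A_{x_j}$. By Step 2, such a path has $k$-depth $\preceq E_k(t)$.

We first bound the new label. If $c'$ is trivial, then no $x_i$ wraps $\Gamma_k$ by \eqref{eq_star}, and $D_k(A_{c'})=D_k(A_{x_2})\le E_k(t)$. Suppose that $c'$ is nontrivial and does not wrap $\Gamma_k$. One of the pairs $\{x_2,x_3\}$ and $\{x_4,x_1\}$ contains no curve wrapping $\Gamma_k$. Treat the indices in two groups accordingly; by symmetry we consider the first pair. The stabilizer of $c'$ is generated by $gh$, where $g$ and $h$ generate the stabilizers of $x_2$ and $x_3$ in some order. Say that $g$ fixes $x_2$, and take $z\in A_{x_2}$.

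Join $z$ to $gz$ inside $A_{x_2}$. Join $z$ to $hz$ by following four segments of the path above to reach $A_{x_3}$, crossing $A_{x_3}$, and returning along the $h$-translate of those four segments. Translating this second path by $g$, we have joined $z$ to $ghz$ by ten segments of $k$-depth $\preceq E_k(t)$. Parts 1 and 2 of Lemma \ref{lem_geometry} give $D_k(A_{c'})\preceq E_k(t)$.

It remains to bound the segments of a new pair of pants that has a trivial boundary curve. Up to translation, its seams are edges of our octahedron. By \eqref{eq_star}, none of its boundary curves wraps $\Gamma_k$. If $c'$ is trivial, then $A_{c'}=A_{x_2}$. If $c'$ is nontrivial, then it has the same stabilizer, and hence the same label, as the other nontrivial vertex of its hexagon. In both cases, each segment joins labels $A_{x_i}$ and $A_{x_j}$ where neither $x_i$ nor $x_j$ wraps $\Gamma_k$. The five-segment path and Lemma \ref{lem_geometry}(1) complete the proof of \eqref{eq_move}.

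Let $\eta_k$ be the sum of $\max\{0,E_k(t+1)-E_k(t)\}$ over the moves whose old curve does not wrap $\Gamma_k$. We have shown that $\sum_k\eta_k\le C\nu$. Repeat Steps 1--3 for the reversed path, starting from the reducing curve in $P_l$. This gives labels $A'_v$, their segments, and numbers $\eta'_k$ with $\sum_k\eta_k'\le C\nu$. The two labelings agree on nontrivial vertices.

\medskip
\textbf{Step 4: Combining the two labelings.} Fix a deficient index $k$. If a track $c$ wraps $\Gamma_k$, choose a time $t_k$ in its lifetime and put $Y^*=Y_c$. Otherwise put $t_k=0$ and $Y^*=Y$. Call a set \defn{shallow} if its $k$-depth is at most $\eta_k+\eta_k'+C$.

No move before time $t_k$ removes a curve wrapping $\Gamma_k$. Hence $E_k(t)\le\kappa+\eta_k$ for $t\le t_k$. By Step 2, at these times all segments of the first labeling are shallow, as are all of its labels other than those of $c$. The same holds for the second labeling at times $t\ge t_k$.

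Define a third labeling $B_v$. Put $B_v=A_v$ if the lifetime of $v$ ends before $t_k$, and $B_v=A'_v$ if it begins after $t_k$. If $v$ is present at time $t_k$, let $B_v$ be the convex hull of $A_v\cup A'_v$. This hull is just $A_v$ unless $v$ is trivial. If $v$ is trivial, follow seams of $P_{t_k}$ from $v$ toward a puncture, stopping at the first nontrivial vertex $w$. This takes a bounded number of steps, and $w$ does not wrap $\Gamma_k$ by \eqref{eq_star}. Since $A_w=A'_w$, the sets $A_v$ and $A_v'$ are connected by a bounded chain of shallow labels and segments.

Now consider a lifted cell of $Y^*$. Its vertices are connected by seams, either all at times at most $t_k$ or all at times at least $t_k$. None of its vertices lies over $c$. So the labels $B_v$ of its vertices lie in the convex hull of a connected union of boundedly many shallow convex sets. By Lemma \ref{lem_geometry}(4), this hull has $k$-depth at most $\eta_k+\eta_k'+C$. The same is true of the label of each vertex over $Y^*$.

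Let $f\colon Y\to M$ be the quotient of a map carried by the labels $B_v$. By Proposition \ref{prop_hit}, $f(Y^*)$ meets $\Gamma_k$. Hence $R\le\eta_k+\eta_k'+C$. Summing over the deficient indices proves the proposition.
\end{proof}

\subsection{Improved lower bound}

For each index $k$ that is not deficient, \defn{mark} two tracks that wrap $\Gamma_k$. Let $u$ be the number of unmarked tracks. There are $n+9$ tracks in all, so
\begin{equation}\label{eq_tracks}
n+9=2(s-\beta)+u.
\end{equation}

\begin{lemma}\label{lem_count}
We have $u\ge12$ and $\nu\le8u$.
\end{lemma}

\begin{proof}
Seven tracks occur in $P_0,P_1,P_2$, and seven occur in $P_{n+2},P_{n+3},P_{n+4}$. None of them is marked. A track in both collections belongs to $p^1_{12}$ and $p^2_{12}$, so there are at most two such tracks by Lemma \ref{lem_share}. Thus $u\ge12$.

At most $2u$ moves have an unmarked old or new curve. In any other move that is not ordinary, $c$ and $c'$ are marked and some $x_i$ is trivial. The parity of a curve on $\Sigma$ equals the parity of its class in $H_1(G)=\ZZ$. Hence trivial curves are even, and so are wrapping curves, because each $\Gamma_k$ is even. As $c$ and $c'$ are even, all four $x_i$ have the same parity, and so all four are even. There are only eight punctures, so each $x_i$ cuts off exactly two. Call a 4-holed sphere with this property \defn{central}.

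Consider a maximal run of consecutive moves in one central sphere. The pants decompositions in the run have no odd curves, so the run does not begin at $P_0$. The preceding move creates one of the $x_i$. It takes place in a 4-holed sphere bounded by two punctures and two even curves, and its old curve has one puncture and one even curve on each side. That old curve is odd, and hence unmarked. So there are at most $u$ runs.

Suppose that a central sphere has a trivial boundary curve. After this curve is capped off, every essential curve in the sphere becomes isotopic to one of the three other boundary curves. The curves created during the run therefore wrap at most three of the geodesics $\Gamma_k$, and at most six of them are marked. This gives $\nu\le2u+6u$.
\end{proof}

\begin{theorem}\label{thm_lower}
There is a universal $\eps>0$ with the following property. Let $F$ be a 2-knot whose group is isomorphic, meridians to meridians, to the group of a hyperbolic knot complement $M$. If $M$ contains $s$ distinct primitive even closed geodesics of length less than $\eps$, then every $(4,2)$-bridge trisection $\Tcal$ of $F$ satisfies
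\[\Lcal(\Tcal)\ge 6s+9.\]
\end{theorem}

\begin{proof}
Take $R=113C_0$ and $\eps=\eps(R)$. Proposition \ref{prop_deficient} and Lemma \ref{lem_count} give $112\beta\le\nu\le8u$, so $u\ge14\beta$. If $\beta\ge1$, then $u-2\beta\ge12\beta\ge12$. If $\beta=0$, then $u-2\beta\geq 12$ by Lemma \ref{lem_count}. In either case \eqref{eq_tracks} yields
\[d(p^1_{12},p^2_{12})=n\ge2s+3.\]
The same argument applies to the other two distances in the definition of $\Lcal(\Tcal)$.
\end{proof}

\section{Bounds for the $\Lcal$-invariant of spun 2-bridge knots}

Let $K$ have Conway number $p/q=[a_1,\dots,a_m]$, normalized as in Theorem \ref{thm_main}. It is hyperbolic exactly when $m\ge2$. Put $v_0=\infty$ and $v_k=[a_1,\dots,a_k]$. Let $\alpha_k$ be the loop of slope $v_{k-1}$ on the bridge sphere of $K$; it encircles the $k$th twist region. It cuts off two punctures, so it has even linking number with $K$.

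\begin{lemma}[Lee and Sakuma]\label{lem_LS}
If $m\ge2$ and $p>7$, then $\alpha_1,\dots,\alpha_m$ are homotopic to distinct primitive closed geodesics in $S^3\setminus K$.
\end{lemma}

\begin{proof}
The slopes used by Lee and Sakuma are the reciprocals of ours. In their notation, $r=q/p$ lies in $(0,1/2)$, and $I_1(r)\cup I_2(r)$ is $[0,1]$ with the open interval between the Farey parents of $r$ removed. This set contains each $1/v_{k-1}$, and these slopes have denominators less than $p$. Loops with slopes in $I_1(r)\cup I_2(r)$ are not null-homotopic \cite[Main Theorem 2.3]{LS1}. For a hyperbolic knot, \cite[Theorems 2.3--2.5]{LS2} show that they are pairwise non-homotopic as unoriented loops, that they can be peripheral only when the slope has denominator $p$, and that they can be imprimitive only when $p$ is $5$ or $7$.
\end{proof}

We need these geodesics to be short when $a_k$ is large, whatever the other terms may be.

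\begin{lemma}\label{lem_short}
Under the same hypotheses, the length $\ell$ of the geodesic homotopic to $\alpha_k$ satisfies
\[\tanh(\ell/4)\,\sinh(a_k\ell/8)\le1.\]
\end{lemma}

\begin{proof}
The holonomy of $S^3\setminus K$ determines a Markoff map $\phi\colon\mathbb{Q}\cup\{\infty\}\to\mathbb{C}$; see \cite[Sections 2 and 4]{LS3}. The number $\phi(v)$ is the trace of a matrix whose square represents the holonomy of the loop of slope $v$. The values on a Farey triangle satisfy $x^2+y^2+z^2=xyz$. If two triangles share an edge with values $x,y$, then the values at their other two vertices have sum $xy$.

The loops of slopes $0$ and $p/q$ are null-homotopic, so $|\phi|\le2$ at these slopes. By a theorem of Bowditch \cite[Theorem 1]{Bowditch}, the slopes with $|\phi|\le2$ span a connected subgraph of the Farey graph. Hence $0$ and $p/q$ are joined by a path on which $|\phi|\le2$.

Change coordinates so that $v_{k-1}=\infty$, $v_k=a_k$, and the preceding convergent is $0$. (For $k=1$, the preceding convergent is the original slope $0$.) The two tangle slopes now lie in $[-1,0]$ and $[a_k,a_k+1]$. A Farey path between them contains one of $-1,0$ and one of $a_k,a_k+1$. After an integer translation, we therefore have $|\phi(0)|\le2$ and $|\phi(j)|\le2$ for some integer $j\ge a_k$.

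Write $\phi(\infty)=\lambda+\lambda^{-1}$ with $|\lambda|=e^{\ell/4}>1$. The edge relation gives $\phi(i)=A\lambda^i+B\lambda^{-i}$ for all integers $i$. The triangle relation then gives
\[|AB|=\left|\frac{\lambda+\lambda^{-1}}{\lambda-\lambda^{-1}}\right|^2\ge\tanh^2(\ell/4).\]
Put $\Lambda=|\lambda|^j$. Solving for $A$ and $B$ in terms of $\phi(0)$ and $\phi(j)$, we find that $|A|\le2/(\Lambda-1)$ and $|B|\le2\Lambda/(\Lambda-1)$. Thus $|AB|\le1/\sinh^2(j\ell/8)$, and the lemma follows.
\end{proof}

Let $\eps$ be the constant of Theorem \ref{thm_lower}. Fix an integer $N\ge8$ with $\tanh(\eps/4)\sinh(N\eps/8)>1$.

\begin{corollary}\label{cor_twist}
If $s$ of the terms $a_k$ are at least $N$, then $\Lcal(S(K))\ge6s+9$.
\end{corollary}

\begin{proof}
For $s\le1$ this follows from Theorem \ref{thm_known}. Otherwise $m\ge2$ and $p>7$. By Lemmas \ref{lem_LS} and \ref{lem_short}, the complement of $K$ contains $s$ distinct primitive even closed geodesics shorter than $\eps$. Every minimal bridge trisection of $S(K)$ is a $(4,2)$-bridge trisection, so Theorem \ref{thm_lower} applies.
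\end{proof}

\begin{corollary}\label{cor_linear}
We have $\Lcal(S(K))\ge0.32m-19$.
\end{corollary}

\begin{proof}
We may assume that $m\ge2$. Gu\'eritaud and Futer \cite[Theorem B.3]{GF} proved that $\Vol(S^3\setminus K)>2v_{\mathrm{tet}}m-2.7066$, where $v_{\mathrm{tet}}=1.0149\ldots$ is the volume of the regular ideal tetrahedron. Apply Theorem \ref{thm_volume} with $b=4$.
\end{proof}

Finally, the exact formula does not require the twist regions to form an alternating diagram.

\begin{corollary}\label{cor_signed}
Let $K$ be a knot with Conway number $[e_1,\dots,e_m]$, where the $e_k$ are integers with $|e_k|\ge N+2$. Then $\Lcal(S(K))=6m+9$.
\end{corollary}

\begin{proof}
The convergents form a Farey path of length $m$ from $\infty$ to the Conway number, so $\Lcal(S(K))\le6m+9$ by Theorem \ref{thm_known}. After taking a mirror image, assume that $e_1>0$. At each change of sign, apply the identity
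\[a-\frac1y=(a-1)+\cfrac{1}{1+\cfrac{1}{y-1}}.\]
This produces an expansion with positive terms, in which some 1s have been inserted and each $|e_k|$ has decreased by at most $2$. It has $m$ terms that are at least $N$, so Corollary \ref{cor_twist} gives the reverse inequality.
\end{proof}

\end{document}
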